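# Two slots per vertex: a short proof of dynamic coloring against an adaptive adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haeupler and Paramonov showed that an $O(\Delta)$-coloring of a dynamic graph, and an $O(\Delta/\ln\Delta)$-coloring of a dynamic triangle-free graph, can be maintained against an adaptive adversary in roughly $\sqrt n$ amortized time. We give a short proof from first principles, with update time $O(\Delta^\delta\log n)$ for any fixed $\delta>0$. The new idea is to let each vertex hold up to two colors. The only event to repair is then "this vertex has no color", and the AM–GM inequality bounds its probability. The proof uses no concentration inequality, local lemma, palette sparsification or static coloring theorem.

## 1. Introduction

### The theorem

Haeupler and Paramonov name the following as the main application of their resampling method.

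**Theorem A** ([HP, Theorems 4 and 5]). *An adaptive adversary makes $q$ edge insertions and deletions in an $n$-vertex graph whose maximum degree stays at most $\Delta$. For any $\gamma,\varepsilon\in(0,1)$, with high probability one can maintain*

*(a) a proper $O(\Delta/\varepsilon)$-coloring in total time $\widetilde O(qn^{1/2+\varepsilon})$;*

*(b) if the graph stays triangle-free, a proper $O\big(\frac{\Delta}{\varepsilon\gamma\ln\Delta}\big)$-coloring in total time $\widetilde O(qn^{1/2+\gamma+\varepsilon})$.*

Part (a) is stated there for every constant $\varepsilon>0$; larger values follow from smaller ones. We prove the following stronger form.

**Theorem 1.** *Fix $\delta>0$ and $c\ge1$, on which the implied constants may depend. In the setting of Theorem A:*

*(a) A deterministic algorithm maintains a proper $O(\Delta)$-coloring and spends $O(q\Delta^\delta\log n)$ time on the first $q$ updates.*

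*(b) If the graph stays triangle-free, a randomized algorithm maintains a proper $O(\Delta/\ln\Delta)$-coloring. With probability at least $1-n^{-c}$, simultaneously for all $q$, it spends $O(q\Delta^\delta\log n)$ time on the first $q$ updates.*

We may assume $2\le\Delta\le n$. The single choice $\delta=1/2$ therefore gives Theorem A for all $\gamma$ and $\varepsilon$.

The general resampling theorems of [HP] are not needed. For completeness, the appendix gives short proofs of them too.

### Previous proofs

The proof in [HP] is a reduction to the static sublinear-time algorithms of Assadi, Chen and Khanna [ACK] and of Alon and Assadi [AA]. Most of its difficulty lies in the palette sparsification theorems behind those algorithms.

Part (a) is the easy half. Hierarchical degree splitting, due to Bhattacharya, Chakrabarty, Henzinger and Nanongkai [BCHN], handles it deterministically. Even $\Delta+1$ colors can now be maintained in $\widetilde O(\sqrt n)$ time per update [GH, AY2].

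Part (b) contains Johansson's theorem [Joh] that triangle-free graphs are $O(\Delta/\ln\Delta)$-colorable. Short proofs of that existence statement are known [Ber, HuP, Mar], including first-moment ones, but they do not supply a dynamic algorithm. Two works make Molloy's algorithmic proof [Mol] dynamic.

- Haeupler, Mitrović, Ramachandran, Sheu and Tarjan [HMRST] obtain update time $\widetilde O(\Delta^3)$ from a general dynamic local lemma.
- Assadi and Yazdanyar [AY1] maintain $(1+\varepsilon)\Delta/\ln\Delta$ colors with update time $O(\Delta^2\log n)$. Adding degree splitting, they obtain the bounds of Theorem 1(b), for an initially empty graph and $\Omega(n)$ updates. This is the simplest previous proof of Theorem A(b) that I know.

### What is new

The contribution is the proof, not the bounds.

Moser's argument [Mos] works when each bad event has probability $O(1/\Delta)$, with a small enough constant, and repairing it can create only $\Delta+1$ others. In a uniformly random partial coloring with $K=o(\Delta)$ colors, a vertex is uncolored with probability at least $1/(K+1)$, which is too large. The proofs in [Mol, AY1] instead use indirect bad events, control them by tail bounds, and color the leftover vertices in a second phase.

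We give each vertex **two slots**. The probability that both are empty is then $\Delta^{-3/2+o(1)}$ or less, so the direct bad event suffices. I have not found this device in earlier proofs. Its effect is as follows.

| | [AY1] | This paper |
|---|---|---|
| Bad events at a vertex | too few available colors; too many uncolored neighbors | it has no color |
| Bounding their probability | an expectation, a tail bound for negatively associated variables, and a Chernoff bound | the expectation alone |
| Repair rule | two interleaved cases, rechecking to distance 2 | one case, rechecking to distance 1 |
| Leftover vertices | a second coloring algorithm | none |
| Degree in the core argument | sufficiently large | at least 2 |

The price is the leading constant: our core algorithm uses $8\Delta/\ln\Delta$ colors rather than $(1+\varepsilon)\Delta/\ln\Delta$. This does not matter for Theorem A.

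The other ingredients are known, and we prove them in the form needed. The estimate for the expected number of free colors is Molloy's, in the AM–GM form used in [Mar]. The recursion is Moser's, and we analyze it step by step in the spirit of [AIS]. Including the adversary's updates in the count comes from [AY1, HMRST]. The degree reduction is Lovász's partition argument [Lov], iterated as in [BCHN, AY1].

### Conventions

The vertex set is $[n]$, and $\Delta$ is known. We write $N[v]=N(v)\cup\{v\}$. The adversary sees the whole past, including past random choices.

A batch of updates is processed one edge at a time, deletions first. Every intermediate graph is then a subgraph of the old or the new graph, so degree bounds and triangle-freeness are preserved.

The initial graph is arbitrary. As is implicit in Theorem A (take $q=0$), preprocessing is not charged to the updates. Ours takes polynomial time with high probability, and for an empty graph it only initializes arrays.

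Adjacency lists are balanced search trees. Drawing a uniform integer from a range of polynomial size takes constant time.

## 2. Two slots per vertex

In Sections 2 and 3 the graph is triangle-free with maximum degree at most $d$, where $d\ge2$. Put
$$K=\lfloor 8d/\ln d\rfloor,\qquad M=(K+1)^2,\qquad p=\frac1{16d}.$$

Each vertex has two *slots*. A slot holds a value in $\{0,1,\dots,K\}$, where $0$ means empty and $1,\dots,K$ are *colors*. A *state* is a filling of all slots in which no color appears at both ends of an edge. The two slots of one vertex may be equal.

A vertex is *blank* if both its slots are $0$. A state with no blank vertex gives a proper $K$-coloring: each vertex uses the larger of its two values.

Our only random operation is the following.

> **Resample($v$):** replace the current state by a uniformly random state among those that agree with it outside $N[v]$.

We implement it by rejection sampling. For $u\in N(v)$, let $A_u$ consist of $0$ and the colors that do not appear on $N(u)\setminus\{v\}$. Since the graph is triangle-free, $N(u)\setminus\{v\}$ lies outside $N[v]$, so its slots stay fixed.

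A *trial* draws both slots of each $u\in N(v)$ uniformly from $A_u$, and both slots of $v$ uniformly from $\{0,\dots,K\}$, all independently. It *succeeds* if no color drawn by $v$ is also drawn by a neighbor of $v$.

All outcomes of a trial are equally likely. The successful ones are exactly the states that agree with the current state outside $N[v]$. So repeating trials until one succeeds implements Resample($v$).

**Lemma 2.** *For any state and any vertex $v$, a trial succeeds with probability at least $d^{-1/2}$. Among the states that agree with the given one outside $N[v]$, the fraction in which $v$ is blank is at most $p$.*

*Proof.* Call a value $j\in\{0,\dots,K\}$ *free* if $j=0$ or no slot in $N(v)$ draws $j$. Let $f_j$ be the probability that $j$ is free. Let $Y$ be the fraction of the $K+1$ values that are free.

Consider a slot of a neighbor $u$, and write $|A_u|=a+1$. The slot avoids each of the $a$ colors in $A_u$ with probability $a/(a+1)$, and it never draws any other color. The slots are independent, so this slot contributes the factor $(a/(a+1))^a\ge1/e$ to the product $f_0f_1\cdots f_K$. (The factor is $1$ if $a=0$.) There are at most $2d$ such slots, so AM–GM gives
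$$\mathbb E Y=\frac1{K+1}\sum_{j=0}^K f_j\ \ge\ \Big(\prod_{j=0}^K f_j\Big)^{1/(K+1)}\ \ge\ e^{-2d/(K+1)}\ \ge\ d^{-1/4}.$$

The trial succeeds exactly when both slots of $v$ draw free values. Its success probability is therefore
$$s=\mathbb E[Y^2]\ge(\mathbb EY)^2\ge d^{-1/2}.$$

With probability $1/M$ the vertex $v$ draws $(0,0)$, and then the trial always succeeds. So the fraction of successful outcomes in which $v$ is blank is
$$\frac1{Ms}\le\frac{(\ln d)^2}{64d^2}\sqrt d\le\frac1{16d}.$$
The last step uses $\ln d=4\ln d^{1/4}\le(4/e)\,d^{1/4}\le2d^{1/4}$. ∎

## 3. The dynamic algorithm

Suppose for now that the graph starts empty, with every slot equal to $1$.

> **Delete($u,v$):** remove the edge.
>
> **Insert($u,v$):** erase $u$ (set both its slots to $0$), add the edge, and call Fix($u$).
>
> **Fix($v$):** if $v$ is not blank, return. Otherwise run Resample($v$), and then call Fix($w$) for every $w\in N[v]$ in increasing order.

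The slots always form a state. Every blank vertex has a call to Fix pending, because Resample($v$) changes only $N[v]$ and is followed by a call for each vertex of $N[v]$. So when an update finishes, no vertex is blank and we have a proper $K$-coloring. It remains to bound the work.

**Lemma 3.** *Let $t\ge q\ge1$ be integers. Against any adaptive adversary, the probability that the first $q$ updates cause at least $t$ resamplings is at most $(n^2M^3)^q e^{-t}$.*

*Proof.* Stop such a run just after its $t$-th resampling. Its *transcript* consists of the updates so far and the sequence of answers to the tests "is this vertex blank?". We take a union bound over transcripts.

*Counting transcripts.* There are at most $n^{2q}$ update lists. Indeed, an update is an ordered pair of distinct vertices, the current graph determines its type, and a short list can be padded with the pair $(1,1)$.

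There are at most $q+(d+1)t\le2dt$ tests. Exactly $t$ answers are "yes", including the last, so their positions determine the answer sequence. The number of transcripts is thus at most
$$n^{2q}\binom{2dt}{t}\le n^{2q}(2ed)^t.$$

*The probability of one transcript.* The control flow of Delete, Insert and Fix depends on the state only through the tests. Hence a transcript determines the whole sequence of operations (edge changes, erasures and resamplings), including the graph in which each takes place.

Fix a transcript. Let $\mu_i(\sigma)$ be the probability that the first $i$ operations of the run are the prescribed ones and leave the state $\sigma$. Put $m_i=\max_\sigma\mu_i(\sigma)$, so that $m_0=1$. There are three cases for operation $i$.

- *An edge change* leaves the slots unchanged, so $m_i\le m_{i-1}$.
- *An erasure* maps at most $M$ states to any given state, so $m_i\le Mm_{i-1}$.
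- *Resample($v$).* Given $\sigma$, let $C$ be the set of states that agree with $\sigma$ outside $N[v]$. To reach $\sigma$, the previous state must lie in $C$ and have $v$ blank. By Lemma 2 there are at most $p|C|$ such states. Each leads to $\sigma$ with probability $1/|C|$, whatever the past. So $m_i\le p\,m_{i-1}$.

These bounds hold for an adaptive adversary, since requiring it to make the prescribed next update can only shrink an event.

At the end of the transcript, therefore, $\mu_i(\sigma)\le M^qp^t$ for every $\sigma$. The graph started empty, so only the at most $2q$ endpoints of the listed updates can have changed their slots. Hence at most $M^{2q}$ final states are possible, and the transcript has probability at most $M^{3q}p^t$.

Multiplying by the number of transcripts gives $(n^2M^3)^q(2edp)^t$. Finally, $2edp=e/8<1/e$. ∎

**Proposition 4.** *Fix $c\ge1$. Starting from the empty graph, the algorithm maintains a proper $K$-coloring. With probability at least $1-n^{-c}$, simultaneously for all $q$, the first $q$ updates take time $O(qd^2\log(nd))$.*

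*Proof.* Given $q$, put $t=q\lceil\ln(4n^{c+2}M^3)\rceil$. By Lemma 3, the first $q$ updates cause fewer than $t$ resamplings, except with probability at most $(4n^c)^{-q}$.

Cut the sequence of all trials into blocks of length $\lceil3\sqrt d\,\rceil$. By Lemma 2, given the past, a block consists entirely of failures with probability at most $e^{-3}$. If $2t$ blocks are completed with fewer than $t$ successes, then some $t$ of them consist entirely of failures. This has probability at most
$$\binom{2t}{t}e^{-3t}\le e^{-t}\le(4n^c)^{-q}.$$

Outside these two events, the first $q$ updates use $O(t)$ resamplings and $O(t\sqrt d)$ trials. Building the sets $A_u$ takes $O(d^2)$ time per resampling, and a trial takes $O(d)$ time. The total time, including tests and adjacency updates, is $O(td^2)$.

Summing over $q$, the failure probability is at most $2\sum_{q\ge1}(4n^c)^{-q}\le n^{-c}$. ∎

Inserting the edges of a fixed graph one at a time now proves Johansson's theorem, with $8d/\ln d$ colors for every $d\ge2$.

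**Corollary 5.** *For an arbitrary initial graph, Proposition 4 holds with $2K$ colors and time $O(qd^3\log(nd))$.*

*Proof.* In preprocessing, $K$-color the initial graph as just described. Call a vertex *touched* once it has been an endpoint of a later insertion. Untouched vertices keep their initial colors, which is safe because every edge between them is an initial edge.

Color the touched vertices from a second palette, by running the algorithm on the graph of all current edges between touched vertices. That graph starts empty, and each update changes at most $2d$ of its edges. ∎

## 4. Reducing the degree

**Lemma 6.** *Let $k,D$ be positive integers, and let $G$ be a dynamic graph of maximum degree at most $kD$. One can deterministically maintain a partition of the vertices into $k$ classes such that the graph $H$ of edges inside classes has maximum degree at most $3D$. The first $q$ updates of $G$ take $O(qk\log n)$ time and cause at most $9q$ updates of $H$.*

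*Proof.* For every vertex $v$, some class contains at most $D$ neighbors of $v$. To *move* $v$ is to put it in such a class. This takes $O(kD\log n)$ time, including updating $H$, its degrees, and a list of the vertices whose $H$-degree is too large.

In preprocessing, start from any partition and move vertices of $H$-degree above $D$ until none remains. This terminates because each move decreases $|E(H)|$. Afterwards the potential
$$\Phi=\sum_v\max\{0,\ \deg_H(v)-D\}$$
is zero. After each update, move vertices of $H$-degree above $3D$ until none remains.

An update raises $\Phi$ by at most $2$. Moving a vertex of $H$-degree $x>3D$ lowers its own term by $x-D$, and raises at most $D$ other terms by at most $1$ each. So the move lowers $\Phi$ by at least
$$x-2D\ \ge\ \frac{x+D}4\ \ge\ D,$$
while changing at most $x+D$ edges of $H$.

Since $\Phi\ge0$, the total decrease over $q$ updates is at most $2q$. Hence there are at most $2q/D$ moves, which gives the time bound, and they change at most $8q$ edges of $H$. The updates themselves change at most $q$ more.

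After each update we report only the net change of $H$, deletions first. The reported graph thus always has maximum degree at most $3D$, and it is triangle-free if $G$ stays so. ∎

**Proof of Theorem 1.** Let $h=\lceil3/\delta\rceil$ and $k=\lceil\Delta^{1/(h+1)}\rceil$. Then $h$ is a constant and $\Delta\le k^{h+1}=O(\Delta)$.

Apply Lemma 6 $h$ times in a chain, each time to the graph $H$ reported by the previous application. This gives dynamic graphs
$$G=G_0\supseteq G_1\supseteq\dots\supseteq G_h.$$
Here $G_i$ has maximum degree at most $3^ik^{h+1-i}$ and receives at most $9^iq$ updates. Maintaining the chain takes $O(qk\log n)$ time. The last graph $G_h$ has maximum degree at most $d=3^hk$.

Maintain a proper coloring of $G_h$. Give each vertex the tuple consisting of its $h$ classes and its color in $G_h$. This is a proper coloring of $G$, because an edge whose ends agree in all $h$ classes belongs to $G_h$.

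(a) Color $G_h$ greedily with $d+1$ colors, recoloring one endpoint after each insertion in $O(d+\log n)$ time. The number of tuples is $k^h(d+1)=O(\Delta)$.

(b) Color $G_h$ by Corollary 5. This applies because $G_h$ stays triangle-free and its updates depend only on the past. Since $\ln d\ge(\ln\Delta)/(h+1)$, the number of tuples is at most $k^h\cdot16d/\ln d=O(\Delta/\ln\Delta)$.

In both cases the total time is $O(qk^3\log n)=O(q\Delta^\delta\log n)$. In case (b) this holds for all $q$ with probability at least $1-n^{-c}$. ∎

## Appendix. The resampling theorems of [HP]

There are $n$ objects, all sampled by the adversary at time $1$. At each time $t$, the adversary uses the past to choose a product distribution $\mathcal D^t$ and resamples some objects from it. The algorithm may then resample more.

A *load* is a function $f\ge0$ with $f(z)\le f(x)+f(y)$ whenever $z_i\in\{x_i,y_i\}$ for all $i$. Assume that, given the past, a sample from $\mathcal D^t$ has load above $L$ with probability at most $\varepsilon$. Let $q$ be the number of adversarial samples up to time $T$.

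An object's *date* is the last time it was sampled, and objects with the same date form a *group*. In both schemes below, the choice of objects to resample at time $t$ does not depend on the values drawn at time $t$. So we may take their final values in that step from a single vector $X^t\sim\mathcal D^t$. The load at time $T$ is then at most $\sum_s f(X^s)$, summed over the current dates $s$.

**Greedy temporal aggregation** ([HP, Theorem 2] is the case $\alpha=2$). *Let $\alpha>1$. While two groups have sizes within a factor $\alpha$, resample both. Then the load at time $T$ is at most $(1+\log_\alpha n)L$ with probability at least $1-\varepsilon T$. The algorithm makes at most $(1+\alpha)q\log_2n$ resamples.*

*Proof.* After each step, any two group sizes differ by a factor above $\alpha$, so there are at most $1+\log_\alpha n$ dates. A union bound over $X^1,\dots,X^T$ gives the load bound.

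For the cost, we replace the coin-charging argument of [HP] by the multinomial coefficient $W=n!/\prod_g|g|!$, where $g$ ranges over the groups. It starts at $1$ and is never below $1$. An adversarial sample multiplies it by at most $n$.

Resampling groups of sizes $a\le b\le\alpha a$ merges them, possibly also with the group dated at the current time. This divides $W$ by at least
$$\binom{a+b}a\ge2^a\ge2^{(a+b)/(1+\alpha)}.$$
So the total number $R$ of resamples satisfies $2^{R/(1+\alpha)}\le n^q$. ∎

**Landmark resampling** ([HP, Theorem 3]). *After an adversarial sample at time $t_0$, resample that object at times $t_1,t_2,\dots$, where $t_i$ is the integer in $[t_{i-1}+2^i,\,t_{i-1}+2^{i+1}]$ with the most trailing binary zeros. Put $B=4(1+\log_2T)$. Then the load at time $T$ is at most $BL$ with probability at least $1-\varepsilon B$. The algorithm makes at most $q\log_2T$ resamples.*

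*Proof* (the argument of [HP], condensed). Each $t_i$ is a positive multiple of $2^i$. So $t_i\le T$ forces $i\le\log_2T$, which bounds the number of resamples.

If an object's date at time $T$ is $t_i$, then $t_i\le T<t_{i+1}\le t_i+4\cdot2^i$. Thus $t_i$ is one of the four largest multiples of $2^i$ not exceeding $T$. All dates therefore lie in a set of at most $B$ times that depends only on $T$. A union bound over this set finishes the proof. ∎
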